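\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Fl}{\mathrm{Fl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Counting orthogonal frames]
{Counting orthogonal frames under linear restrictions via isotropic flags}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the number of complex orthogonal $n\times n$ matrices satisfying
$\binom n2$ general linear equations, each involving a prescribed set of
columns. This gives all multidegrees of the variety of orthogonal frames, and the
generic number of complex solutions to the identification equations of a
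structural vector autoregression. The formula is a sum of Euler characteristics
indexed by families of non-intersecting lattice paths. The main step shows that
an orthogonal matrix whose columns are rescaled at widely different rates can
only converge to a matrix whose columns lie in an isotropic flag.
\end{abstract}

\maketitle

\section*{Introduction}

This paper solves the following enumerative problem. Impose $\binom n2$ general
linear equations on an orthogonal $n\times n$ matrix, prescribing for each
equation which columns it involves. How many solutions are there? When each
equation is homogeneous and involves one column, this asks for the number of
simplices which are self-polar for a quadric and have their vertices on given
general linear spaces.

The same problem arises in econometrics. The structural vector autoregressions
with a given reduced form are indexed by orthogonal matrices, whose columns
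correspond to the structural shocks, and the usual identifying restrictions are
linear equations in these columns. Rubio-Ram\'{\i}rez, Waggoner, and
Zha~\cite{RWZ} characterized the homogeneous single-column restrictions that
determine the matrix up to the signs of its columns; their pattern is
triangular. Bacchiocchi and Kitagawa~\cite{BK} studied restrictions with
finitely many solutions. They bounded the number of solutions by $2^n$ for
triangular patterns, and by the B\'ezout number $2^{n(n+1)/2}$ in general.

Two other cases have been computed. If every equation involves every column,
the answer is the degree of the orthogonal group. Brandt, Bruce, Brysiewicz,
Krone, and Robeva~\cite{BBBKR} obtained it from Kazarnovskii's
theorem~\cite{Kaz} and expressed it by non-intersecting lattice paths.
Brysiewicz and Gesmundo~\cite{BG} extended this to the degrees of Stiefel
manifolds. Kazarnovskii's theorem requires spaces of equations that are
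invariant under both left and right multiplication, and prescribing columns
destroys the right invariance. The multihomogeneous B\'ezout theorem, which here
counts tournaments, also gives the wrong answer. The equations of pairwise
orthogonality have additional components containing isotropic vectors, classified
by Casabella and Sammartano~\cite{CS}, and for large $n$ these have excess
dimension. We know of no earlier formula for general patterns, even when each
equation involves a single column.

We give a formula for every $n$ and every pattern. We also determine which
patterns have the largest number of solutions. For odd $n$ this maximum is
already attained by placing $(n-1)/2$ equations on each column. It grows as
$(\pi/2)^{n^2/2+o(n^2)}$, whereas the bound in~\cite{BK} is
$2^{n^2/2+o(n^2)}$. Our lattice paths are those of~\cite{BBBKR}. The sum over
permutations in the proof is of the kind studied by Postnikov~\cite{Post} for
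generalized permutohedra, and we expand it by the polarization method of
Lawrence~\cite{Law}.
\smallskip

Section~1 states the formula and reduces it to a statement with an undetermined
constant. Section~2 constructs a compactification of the orthogonal group and
identifies the limits of rescaled orthogonal matrices. Section~3 finishes the
proof by localization and extends the formula to equations of higher degree.
Section~4 treats the largest number of solutions.

\section{Linear equations on the orthogonal group}

Fix $n\geq2$, and set $[n]:=\{1,\ldots,n\}$, $N:=\binom n2$, and
$k:=\lfloor n/2\rfloor$. Give $V=\C^n$ its standard symmetric bilinear form.
The complex orthogonal group $O(n)$ has dimension $N$. Write $g_1,\ldots,g_n$
for the columns of $g\in O(n)$.

A {\em restriction with support} $A$, where $\emptyset\neq A\subset[n]$, is an
equation
$$
c+\sum_{j\in A}\ell_j(g_j)\ =\ 0,\qquad c\in\C,\quad \ell_j\in V^*.
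$$
It is {\em homogeneous} if $c=0$. A {\em pattern} is a list
$\cA=(A_1,\ldots,A_N)$ of supports, and a {\em system} with this pattern consists
of one restriction with support $A_e$ for each $e$. For $S\subset[n]$, let
$$
f(S)\ :=\ \#\{e\mid A_e\cap S\neq\emptyset\}
$$
count the restrictions that involve some column in $S$.

Let $\cP_n$ be the set of families $P=(P_1,\ldots,P_k)$ of pairwise disjoint
lattice paths with unit steps north and east, where $P_i$ runs from $(0,2i)$ to
$(n-2i,n)$. When $n$ is even, $P_k$ is a single point. The starting points lie
on the left side of a rectangle and the endpoints on its top, so disjoint paths
cannot join them in any other order. By the Lindstr\"om--Gessel--Viennot
lemma~\cite{GV},
\begin{equation}\label{eq:Dn}
D_n\ :=\ \#\cP_n\ =\ \det\left[\binom{2n-2i-2l}{n-2i}\right]_{i,l=1}^k .
\end{equation}
For $n=2,\ldots,7$, these numbers are $1,2,5,24,149,1744$.

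The {\em height} of a lattice point is its second coordinate. Let $B_j(P)$ be
the number of lattice points of $P$ of height at most $j$. Then $B_0(P)=0$ and
$B_n(P)=N$. Call $S\subset[n]$ {\em deficient} for $P$ if
$$
f(S)\ <\ B_{|S|}(P).
$$
Neither $\emptyset$ nor $[n]$ is deficient. Define
$$
\chi_\cA(P)\ :=\ \sum_{S_1\subsetneq\cdots\subsetneq S_l}(-1)^l,
$$
the sum over all chains of deficient sets, including the empty chain. This is
$1$ minus the Euler characteristic of the order complex of the deficient sets.

\begin{thm}\label{thm:main}
A general system with pattern $\cA$ has exactly
$$
\nu(\cA)\ =\ 2^n\sum_{P\in\cP_n}\chi_\cA(P)
$$
solutions in $O(n)$, all of them simple. The same is true of a general
homogeneous system. Every system with pattern $\cA$ has at most $\nu(\cA)$
isolated solutions.
\end{thm}

Let $X_n\subset(\PP^{n-1})^n$ be the closure of the set of $n$-tuples of
mutually orthogonal non-isotropic lines. For non-negative integers
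$a=(a_1,\ldots,a_n)$ with sum $N$, its {\em multidegree} $T(a)$ is the number of
its points whose $j$th line lies in $a_j$ general hyperplanes, for each $j$.
Taking the spans of the columns maps $O(n)$ onto a dense open subset of $X_n$,
with fibres of size $2^n$. General hyperplanes have no common point in the
complement of this subset. Thus we obtain

\begin{cor}\label{cor:frames}
$T(a)=\sum_{P\in\cP_n}\chi_\cA(P)$, where $f(S)=\sum_{j\in S}a_j$.
\end{cor}

\begin{ex}\label{ex:six}
Let $n=6$ and $a=(2,2,2,3,3,3)$. The largest values of $B_1,\ldots,B_5$ are
$0,5,6,10,12$ (Lemma~\ref{lem:extreme} below). The three $2$-subsets of
$\{1,2,3\}$ are deficient when $B_2=5$, the three $4$-sets containing
$\{1,2,3\}$ are deficient when $B_4=10$, and no other set is ever deficient. Of
the $149$ families, $5$ have $B_2=5$, $9$ have $B_4=10$, and one has both. Hence
$$
T(2,2,2,3,3,3)\ =\ 149-3\cdot5-3\cdot9+9\cdot1\ =\ 116.
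$$

For comparison, the B\'ezout number of the $15$ orthogonality equations is the
number of tournaments with score vector $a$, which is $132$. The remaining $16$
solutions consist of six lines in an isotropic $3$-plane. Such planes form two
copies of $\PP^3$, and each of the last three columns imposes a quadric on them.
\end{ex}

We will use a second expression for $\chi_\cA(P)$. For a permutation
$w\in S_n$, write $w[j]:=\{w(1),\ldots,w(j)\}$. Say that $w$ is {\em adapted} to
$P$ if, for each $1\leq j<n$,
$$
w(j)>w(j+1)\quad\Longleftrightarrow\quad w[j]\mbox{ is deficient for }P.
$$
Let $\mathrm{des}(w)$ be the number of descents of $w$.

\begin{lemma}\label{lem:descent}
${\displaystyle \chi_\cA(P)=\sum_{w\ \mathrm{adapted\ to}\ P}(-1)^{\mathrm{des}(w)}}$.
\end{lemma}

\begin{proof}
Given a chain $S_1\subsetneq\cdots\subsetneq S_l$ of non-empty proper subsets,
list each of $S_1$, $S_2\setminus S_1$, \ldots, $[n]\setminus S_l$ in increasing
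order to obtain a permutation $w$, and put $J=\{|S_1|,\ldots,|S_l|\}$. This is a
bijection between chains and pairs $(w,J)$ in which $J\subset[n-1]$ contains the
descents of $w$. The chain consists of deficient sets exactly when $J$ lies in
$\{j\mid w[j]\mbox{ is deficient}\}$. For fixed $w$, the sum of $(-1)^{|J|}$ over
the sets $J$ between these two bounds vanishes unless the bounds are equal.
\end{proof}

A pattern is {\em nested} if each support has the form $\{j,j+1,\ldots,n\}$.

\begin{lemma}\label{lem:nested}
If $\cA$ is nested, then $\chi_\cA(P)=1$ when $B_j(P)\leq f([j])$ for all $j$,
and $\chi_\cA(P)=0$ otherwise.
\end{lemma}

\begin{proof}
Here $f(S)$ depends only on the largest element of $S$. Suppose an adapted $w$
has a descent, and let $j$ be the last one. Then $w[j]$ is deficient and has the
same largest element as $w[j+1]$. Since $B_{j+1}(P)\geq B_j(P)$, the set
$w[j+1]$ is deficient too. Thus $j+1<n$ and $j+1$ is a descent, a contradiction.
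So only the identity can be adapted, and it is adapted exactly when no $[j]$ is
deficient.
\end{proof}

Define $\beta_{2p}:=p(n-1)$ and $\beta_{2p+1}:=pn$.

\begin{lemma}\label{lem:extreme}
For $P\in\cP_n$ and $0\leq j\leq n$, we have $\binom j2\leq B_j(P)\leq\beta_j$.
Exactly one family attains all the lower bounds, and some family attains all the
upper bounds.
\end{lemma}

\begin{proof}
For $2i\leq j\leq n$, let $m_i^j$ be the largest first coordinate of a point of
$P_i$ of height $j$. These numbers determine $P$, and
$$
B_j(P)\ =\ \sum_{i\leq j/2}\,(m_i^j+j-2i+1).
$$
Clearly $m_i^j\leq n-2i$, which gives the upper bound. Equality holds for the
disjoint paths that take all their east steps first.

The path $P_i$ reaches height $j+1$ at $(m_i^j,j+1)$, and $P_{i+1}$ lies to its
left. Hence $m_i^j>m_{i+1}^{j+1}$ whenever $2i+2\leq j+1\leq n$. Applying this
$r:=\min(j-2i,\,n-j)$ times gives $m_i^j\geq m_{i+r}^{j+r}+r$. If $r=j-2i$, the
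right side is at least $j-2i$. If $r=n-j$, it equals $n-2(i+r)+r=j-2i$. Thus
$m_i^j\geq j-2i$, which gives the lower bound. Equality for all $j$ forces
$m_i^j=j-2i$ for all $i,j$, and these staircase paths are disjoint.
\end{proof}

Sections~2 and~3 prove the following.

\begin{thm}\label{thm:constant}
There is a constant $\kappa$, depending only on $n$, with this property. For
every pattern $\cA$, a general system and a general homogeneous system each have
$\kappa\sum_{P\in\cP_n}\chi_\cA(P)$ solutions, all of them simple.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To find $\kappa$, take the nested pattern having $j-1$ restrictions with support
$\{j,\ldots,n\}$ for each $j$. Then $f([j])=\binom j2$, so
$\sum_P\chi_\cA(P)=1$ by Lemmas~\ref{lem:nested} and~\ref{lem:extreme}. This
system can be solved column by column. Given $g_{j+1},\ldots,g_n$, the column
$g_j$ lies on the quadric $g_j^Tg_j=1$ in their $j$-dimensional orthogonal
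complement, and on a general affine line in that complement. There are two
choices at each step, so $\kappa=2^n$.

For the last assertion, let $E$ be the vector space of systems with pattern
$\cA$. Pairs consisting of a system and a solution form a vector bundle $I$ over
$O(n)$, and $\dim I=\dim E$. A holomorphic map between manifolds of the same
dimension is open at each isolated point of a fibre. So if some system has $m$
isolated solutions, all nearby systems have at least $m$ solutions, and
$m\leq\nu(\cA)$.
\end{proof}

\section{Limits of rescaled orthogonal matrices}

Let $\Mat=V^n$ be the space of matrices $U$ with columns $u_1,\ldots,u_n$, and
let $\delta_1,\ldots,\delta_n$ be coordinates on $\C^n$. We regard
$(u_j,\delta_j)$ as homogeneous coordinates for the column $g_j=u_j/\delta_j$.
The torus ${\mathbb T}=(\C^\times)^n$ acts on $\Mat\times\C^n$, its $j$th factor
scaling $u_j$ and $\delta_j$.

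Subdivide the positive orthant into the cones
$v_{w(1)}\geq\cdots\geq v_{w(n)}\geq0$ for $w\in S_n$. This defines a smooth
toric variety $Y$ with a proper birational map $Y\to\C^n$. It is covered by
charts $Y_w\simeq\C^n$ with coordinates
$$
\rho_j\ =\ \delta_{w(j)}/\delta_{w(j+1)}\quad(1\leq j<n),
\qquad \rho_n\ =\ \delta_{w(n)}.
$$
Let $Z\subset\Mat\times Y$ be the closure of
$$
\{(g\cdot\mathrm{diag}(\delta),\,\delta)\mid g\in O(n),\ \delta\in{\mathbb T}\}.
$$
It has pure dimension $N+n$, and it is invariant under ${\mathbb T}$, under left
multiplication by $O(n)$, and under permutations of the indices $j$. On $Z$ we
have $u_j^Tu_j=\delta_j^2$.

Let $Z^\circ\subset Z$ be the open set where no pair $(u_j,\delta_j)$ is zero.
Every $u_j$ is non-zero there. The quotient $\overline O:=Z^\circ/{\mathbb T}$ is
proper over $(\PP^n)^n$, and it contains $O(n)$ as a dense open subset.

For a support $A$, let $L_A$ be the sheaf of rational functions on $Y$ generated
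by the $\delta_j^{-1}$ with $j\in A$. Let $m(w,A)$ be the element of $A$ which
comes first in the list $w(1),\ldots,w(n)$. On $Y_w$, the sheaf $L_A$ is
generated by $\delta_{m(w,A)}^{-1}$ alone. It is therefore an equivariant line
bundle. We use the same name for its pullback to $\Mat\times Y$ and for the
induced line bundle on $\overline O$.

\begin{lemma}\label{lem:bertini}
A general system with pattern $\cA$, homogeneous or not, has
$$
\int_{\overline O}c_1(L_{A_1})\cdots c_1(L_{A_N})
$$
solutions in $O(n)$, all of them simple.
\end{lemma}

\begin{proof}
A restriction with support $A$ gives the invariant section
$c+\sum_{j\in A}\ell_j(u_j)/\delta_j$ of $L_A$. At a point of $Z^\circ$ over
$Y_w$, put $m=m(w,A)$ and choose $\ell$ with $\ell(u_m)\neq0$. Then
$\ell(u_m)/\delta_m$ generates $L_A$ at that point. So the homogeneous
restrictions already have no base point on $\overline O$. By Bertini's theorem,
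$N$ general sections have no common zero on $\overline O\setminus O(n)$, which
has dimension less than $N$, and they meet transversally on $O(n)$.
\end{proof}

We now describe the fibre of $Z$ over the origin of a chart. By symmetry, it is
enough to consider the identity permutation. Let $\Fl$ be the variety of
isotropic flags $F_1\subset\cdots\subset F_k\subset V$ with $\dim F_i=i$, and put
$F_0=0$. The group $O(n)$ acts transitively on $\Fl$, which has two components
when $n$ is even. Define
$$
\widetilde W\ :=\ \{(F_\bullet,U)\in\Fl\times\Mat\mid
u_j\in F_{\lfloor j/2\rfloor}\mbox{ for all }j\},
$$
and let $W\subset\Mat$ be its image. A general point of $W$ determines its flag,
as $F_i=\langle u_2,u_4,\ldots,u_{2i}\rangle$. So $\widetilde W\to W$ is
birational, and $W$ has pure dimension
$$
\sum_{i=1}^k(n-2i)\ +\ \sum_{i=1}^k(n-2i+1)\ =\ N,
$$
the first sum being $\dim\Fl$ and the second $\sum_j\lfloor j/2\rfloor$.

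\begin{lemma}\label{lem:limit}
The fibre of $Z$ over the origin of $Y_{\mathrm{id}}$ is contained in $W$, as a
set.
\end{lemma}

\begin{proof}
A point $U_0$ of this fibre is the limit of a sequence of matrices
$U=g\cdot\mathrm{diag}(\delta)$ along which every $\rho_j$ tends to $0$. Put
$\delta_{n+1}:=1$. We may assume that $|\delta_1|\leq\cdots\leq|\delta_{n+1}|$.
Since $U^TU=\mathrm{diag}(\delta)^2$ tends to $0$, the columns of $U_0$ span an
isotropic subspace.

We claim that the first $j$ columns of $U_0$ have rank $r\leq j/2$. Choose $r$
rows in which they have rank $r$, and let $M$ be the corresponding $r\times j$
submatrix of $U$. Far along the sequence, there is a constant $C>0$ with
$\|vM\|\geq C\|v\|$ for all row vectors $v\in\C^r$, in the Hermitian norm. Put
$$
M'\ :=\ M\cdot\mathrm{diag}(\delta_j/\delta_1,\ldots,\delta_j/\delta_j).
$$
These diagonal entries have modulus at least $1$, so $\|vM'\|\geq C\|v\|$ as
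well. The identity $gg^T=I$ gives
$$
\sum_{l\leq j}\frac{\delta_j^2}{\delta_l^2}\,u_lu_l^T\ =\
\delta_j^2\,I-\sum_{l>j}\frac{\delta_j^2}{\delta_l^2}\,u_lu_l^T .
$$
The right side tends to $0$, and $M'M'^T$ is a submatrix of the left side. For a
unit vector $x=vM'$ in the row space of $M'$, we therefore have
$$
|xx^T|\ \leq\ C^{-2}\,\|M'M'^T\|\ \longrightarrow\ 0.
$$
A subsequence of these row spaces converges in the Grassmannian, and its limit
is an isotropic $r$-plane in $\C^j$. Thus $r\leq j/2$.

It follows that the span $E_i$ of the first $\min(2i+1,n)$ columns of $U_0$ has
dimension at most $i$. Choose an isotropic $k$-plane $F_k\supset E_k$, and then
successively $i$-planes $F_i$ with $E_i\subset F_i\subset F_{i+1}$. This flag
shows that $U_0\in W$.
\end{proof}

We use ${\mathbb T}$-equivariant Chow groups~\cite{Brion,EG}. The equivariant
Chow ring of a representation is $\Z[t_1,\ldots,t_n]$. We choose signs so that
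$\delta_j$ and the entries of $u_j$ have weight $t_j$, and the zero locus of a
function of a given weight has that weight as its class. Put $z_j:=1/t_j$, and
$$
H(z)\ :=\ \sum_{P\in\cP_n}\ \prod_{j=1}^n z_j^{B_j(P)-B_{j-1}(P)}.
$$

\begin{lemma}\label{lem:class}
The class of $W$ in $\Mat$ is $2^k(t_1\cdots t_n)^n\,H(z)$.
\end{lemma}

\begin{proof}
Let $x_i:=c_1((F_i/F_{i-1})^*)$. The subbundle $\widetilde W$ of $\Fl\times\Mat$
has quotient $\bigoplus_jV/F_{\lfloor j/2\rfloor}$. Pushing forward its top Chern
class gives
\begin{equation}\label{eq:push}
\frac{[W]}{(t_1\cdots t_n)^n}
\ =\ \int_{\Fl}\ \prod_{j=1}^n\prod_{i\leq j/2}\frac1{t_j-x_i}
\ =\ \prod_{j=1}^nz_j^{\lfloor j/2\rfloor}
\int_{\Fl}\ \prod_{i=1}^k\prod_{j=2i}^n\frac1{1-x_iz_j}.
\end{equation}

We recall how to evaluate such integrals ({\em cf.}~\cite{DP}). The variety of
all flags $F_1\subset\cdots\subset F_k$ is a tower of projective bundles
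$\PP(V/F_{l-1})$. Pushing forward along the $l$th of these multiplies a
polynomial by $\prod_{i<l}(x_l-x_i)$ and extracts the coefficient of
$x_l^{n-1}$. In this tower, $\Fl$ is the transverse zero locus of a section of
$\mathrm{Sym}^2F_k^*$, so its class is $\prod_{i\leq l}(x_i+x_l)$. Hence
$\int_{\Fl}\phi$ is the coefficient of $(x_1\cdots x_k)^{n-1}$ in
$$
\phi\cdot2^k\prod_ix_i\prod_{i<l}(x_l^2-x_i^2)
\ =\ \phi\cdot2^k\det\big[x_i^{2l-1}\big]_{i,l=1}^k .
$$
The last integral in~(\ref{eq:push}) is therefore
$$
2^k\det\big[h_{n-2l}(z_{2i},\ldots,z_n)\big]_{i,l=1}^k,
$$
where $h_m$ is the complete symmetric polynomial.

The $(i,l)$ entry counts paths from $(0,2i)$ to $(n-2l,n)$, with weight $z_j$ for
each east step at height $j$. By the Lindstr\"om--Gessel--Viennot lemma, the
determinant is the weighted count of $\cP_n$. In any family, exactly
$\lfloor j/2\rfloor$ paths visit height $j$, and each has one more lattice point
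than east steps there. So the monomial in~(\ref{eq:push}) converts this weighted
count into $H(z)$.
\end{proof}

For a function $\phi$ of $t_1,\ldots,t_n$, let $w\phi$ be the result of replacing
each $t_j$ by $t_{w(j)}$. The fixed points of ${\mathbb T}$ on $\Mat\times Y$ are
the origins $p_w$ of the charts $\Mat\times Y_w$.

\begin{thm}\label{thm:local}
There is a constant $\kappa$, depending only on $n$, such that
$$
[Z]\big|_{p_w}\ =\ \kappa\,(t_1\cdots t_n)^n\cdot wH
\qquad\mbox{for all }w\in S_n.
$$
\end{thm}

\begin{proof}
By the symmetry of $Z$, we may take $w$ to be the identity. The subvariety
$\Mat\times\{0\}$ of $\Mat\times Y_{\mathrm{id}}$ has codimension $n$. By
Lemma~\ref{lem:limit}, it meets $Z$ inside $W$, and $\dim W=\dim Z-n$. The
intersection is thus proper, and the intersection cycle is a combination of the
components of $W$. This cycle is invariant under $O(n)$, which permutes those
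components transitively. It therefore equals $\mu[W]$ for an integer $\mu$. Now
apply Lemma~\ref{lem:class} and set $\kappa=2^k\mu$.
\end{proof}

\section{The intersection numbers}

We use the localization theorem~\cite{Brion,EG} in the following form. Suppose a
torus acts on a smooth variety with finitely many fixed points $p$, and let $e_p$
be the equivariant top Chern class of the tangent space at $p$. After the
non-zero characters are inverted, every equivariant class $\alpha$ equals
$\sum_p(\alpha|_p/e_p)\,[p]$.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We compute the integral in Lemma~\ref{lem:bertini}. Let
$\gamma\in\Z[t_1,\ldots,t_n]$ be the pushforward of the equivariant class
$[Z]\cdot\prod_ec_1(L_{A_e})$ along the proper map
$\Mat\times Y\to\Mat\times\C^n$. Restricting to the open set where no pair
$(u_j,\delta_j)$ vanishes gives the pushforward of
$[\overline O]\cdot\prod_ec_1(L_{A_e})$ to $(\PP^n)^n$, with $t_j$ becoming the
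$j$th hyperplane class. So the integral is the coefficient of
$(t_1\cdots t_n)^n$ in $\gamma$.

Fix $w$ and put $y_j:=z_{w(j)}/z_{w(j+1)}$. The coordinate $\rho_j$ has weight
$t_{w(j)}(1-y_j)$ for $j<n$, and $\rho_n$ has weight $t_{w(n)}$. Hence
$$
e_{p_w}\ =\ (t_1\cdots t_n)^{n+1}\prod_{j<n}(1-y_j).
$$
The class $[p_w]$ pushes forward to $(t_1\cdots t_n)^{n+1}$. On
$\Mat\times Y_w$, a restriction with support $A$ is the generator
$\delta_{m(w,A)}^{-1}$ times a function of weight $t_{m(w,A)}$, so
$c_1(L_A)|_{p_w}=t_{m(w,A)}$. The number of indices $e$ with $m(w,A_e)=w(j)$ is
$f(w[j])-f(w[j-1])$. Thus
$$
\prod_ec_1(L_{A_e})\big|_{p_w}\ =\ \prod_{j=1}^nz_{w(j)}^{\,f(w[j-1])-f(w[j])}.
$$

For $P\in\cP_n$, put $c_j:=B_j(P)-f(w[j])$. As $c_0=c_n=0$, we have
$\prod_{j\leq n}z_{w(j)}^{c_j-c_{j-1}}=\prod_{j<n}y_j^{c_j}$. Localization and
Theorem~\ref{thm:local} now give
\begin{equation}\label{eq:sum}
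\frac{\gamma}{(t_1\cdots t_n)^n}\ =\
\kappa\sum_{P\in\cP_n}\ \sum_{w\in S_n}\ \prod_{j<n}\frac{y_j^{c_j}}{1-y_j},
\end{equation}
where $y_j$ depends on $w$, and $c_j$ on $w$ and $P$.

We need the constant term of the Laurent polynomial~(\ref{eq:sum}). Expand each
summand as a Laurent series on the region $0<|z_1|<\cdots<|z_n|$. If
$w(j)<w(j+1)$, then
$$
\frac{y_j^{c_j}}{1-y_j}\ =\ \sum_{m\geq0}y_j^{c_j+m},
$$
whose constant term is $1$ if $c_j\leq0$ and is $0$ otherwise. If $w(j)>w(j+1)$,
then
$$
\frac{y_j^{c_j}}{1-y_j}\ =\ -\sum_{m\geq1}y_j^{c_j-m},
$$
whose constant term is $-1$ if $c_j>0$ and is $0$ otherwise. The monomials
$y_1,\ldots,y_{n-1}$ are multiplicatively independent, so these constant terms
multiply. Moreover, $c_j>0$ means that $w[j]$ is deficient. Thus the summand
indexed by $(P,w)$ contributes $(-1)^{\mathrm{des}(w)}$ if $w$ is adapted to $P$,
and $0$ otherwise. Lemma~\ref{lem:descent} completes the proof.
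\end{proof}

The same compactification treats equations of higher degree. A {\em polymatroid}
is an integer-valued, non-decreasing, submodular function $r$ on the subsets of
$[n]$ with $r(\emptyset)=0$. A polynomial in $g$ has {\em type} $r$ if, for every
$S$, its total degree in the columns indexed by $S$ is at most $r(S)$. By
M\"obius inversion, there are unique integers $r^A$, for
$\emptyset\neq A\subset[n]$, with $r(S)=\sum_{A\cap S\neq\emptyset}r^A$.

\begin{cor}\label{cor:poly}
General polynomials of types $r_1,\ldots,r_N$ have
$$
\sum_{A_1,\ldots,A_N}r_1^{A_1}\cdots r_N^{A_N}\ \nu(A_1,\ldots,A_N)
$$
common zeros in $O(n)$, all of them simple.
\end{cor}

\begin{proof}
Put $L_r:=\bigotimes_AL_A^{\otimes r^A}$. On $Y_w$ it is generated by
$\prod_j\rho_j^{-r(w[j])}$. A monomial of degree $v_i$ in the column $g_i$ is a
monomial in $U$ times $\prod_j\rho_j^{-v(w[j])}$, where $v(S)=\sum_{i\in S}v_i$.
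So polynomials of type $r$ are sections of $L_r$. By monotonicity and
submodularity, the vector with $v_{w(j)}=r(w[j])-r(w[j-1])$ is non-negative and
satisfies $v(S)\leq r(S)$ for all $S$. At each point of $Z^\circ$ over $Y_w$, some
monomial with these column degrees generates $L_r$. As in
Lemma~\ref{lem:bertini}, the zeros are simple and their number is
$\int_{\overline O}\prod_ec_1(L_{r_e})$. Expand this by multilinearity.
\end{proof}

\section{The largest number of solutions}

By Theorem~\ref{thm:main} and Lemma~\ref{lem:nested}, a nested pattern has
\begin{equation}\label{eq:nested}
\nu(\cA)\ =\ 2^n\cdot\#\{P\in\cP_n\mid B_j(P)\leq f([j])\mbox{ for all }j\}.
\end{equation}
When every support is $[n]$, this recovers the formula $\deg O(n)=2^nD_n$
of~\cite{BBBKR}. Much smaller supports can give the same number.

\begin{thm}\label{thm:max}
\mbox{}
\begin{enumerate}
\item Every pattern has $\nu(\cA)\leq2^nD_n$, with equality if and only if
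$f(S)\geq\beta_{|S|}$ for all $S\subset[n]$.
\item If $n$ is odd, then $T\big(\frac{n-1}2,\ldots,\frac{n-1}2\big)=D_n$.
\item As $n\to\infty$, both $\max_\cA\nu(\cA)$ and $\max_aT(a)$ equal
$(\pi/2)^{n^2/2+o(n^2)}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Enlarging supports cannot decrease $\nu$, by the last assertion of
Theorem~\ref{thm:main}. This gives the inequality. If $f(S)\geq\beta_{|S|}$ for
all $S$, then no set is ever deficient, by Lemma~\ref{lem:extreme}, and equality
holds.

Conversely, suppose $f(S)<\beta_{|S|}$. After permuting columns, $S=[j]$, and
$0<j<n$ since $\beta_0=0$ and $\beta_n=N$. Enlarge each support that meets $S$ to
$[n]$, and each other support to $\{j+1,\ldots,n\}$. The new pattern is nested
and has the same value of $f([j])$. A family with $B_j(P)=\beta_j$ is then not
counted in~(\ref{eq:nested}), so the inequality is strict.

(2) Here $f(S)=|S|(n-1)/2$. This equals $\beta_{|S|}$ when $|S|$ is even. When
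$|S|=2p+1$, it exceeds $\beta_{|S|}$ by $(n-1)/2-p\geq0$. Apply (1).

(3) Suppose $n$ is even and $a=(\frac n2-1,\ldots,\frac n2-1,n-1)$. The last line
of the frame is determined by its hyperplanes, and the other lines solve the
problem of (2) in its orthogonal complement. So $T(a)=D_{n-1}$. By (1) and (2),
it now suffices to show that $\log D_n=(\frac12n^2+o(n^2))\log(\pi/2)$.

Let $R:=\{n-2,n-4,\ldots,n-2k\}$. For the measure $\frac12e^{-|x|}dx$ on the real
line, the inner product of $x^p$ and $x^q$ is $(p+q)!$ if $p+q$ is even, and is
$0$ otherwise. Let $\phi_p$ be the monic orthogonal polynomials for this measure.
By~(\ref{eq:Dn}) and Gram--Schmidt orthogonalization,
$$
D_n\ =\ \det\left[\frac{(p+q)!}{p!\,q!}\right]_{p,q\in R}
\ =\ \prod_{p\in R}\frac{\|\phi_p\|^2}{p!^2}.
$$
Freud's conjecture, proved by Lubinsky, Mhaskar, and Saff~\cite{LMS}, states for
this weight that $\|\phi_p\|/(p\,\|\phi_{p-1}\|)$ tends to $\pi/2$. Hence
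$\|\phi_p\|^2/p!^2=(\pi/2)^{2p+o(p)}$. Finally,
$\sum_{p\in R}2p=\frac12n^2+O(n)$.
\end{proof}

\begin{ex}
Seven general $4$-dimensional subspaces of $\C^7$ carry exactly $D_7=1744$
orthogonal frames with one line in each subspace. The multihomogeneous B\'ezout
number is $2640$, the number of regular tournaments on seven labelled vertices.
The bound $2^{n(n+1)/2}$, divided by the $2^n$ choices of sign, is $2^{21}$.
\end{ex}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Theorem~\ref{thm:main} also counts partial frames. Suppose
$N-\binom{n-m}2$ general restrictions involve only the last $m$ columns. For each
$j\leq n-m$, add $j-1$ general restrictions with support $\{j,\ldots,n\}$. As in
the computation of $\kappa$, each orthonormal $m$-tuple solving the original
system extends to exactly $2^{n-m}$ solutions of the enlarged one.

\item Our counts are over $\C$. For a real system, Theorem~\ref{thm:main} bounds
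the number of real solutions at which the Jacobian has full rank. We do not
determine for which patterns all $\nu(\cA)$ solutions can be real.

\item The formula has no cancellation for nested patterns, but individual terms
can be negative in general. For $a=(0,2,2,2)$, the five families contribute
$1,1,1,1,-2$. We do not know a cancellation-free formula for all patterns.
\end{enumerate}

\end{document}
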